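\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Solvable isotherms of a two-component log-gas]{Solvable isotherms of a two-component log-gas with arbitrary charge ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The log-gas on a circle with two species of positive charges $a$ and $b$ is known to be solvable when $b=2a$ and $\beta a^2=1$, where it has a Pfaffian structure. For charges $1$ and $2$ at $\beta=2$ no such structure is available, and the thermodynamic limit was left open by Jokela, J\"arvinen and Keski-Vakkuri. We evaluate the partition function for every real charge ratio on the two isotherms $\beta ab=2$ and $\beta ab=4$, the second of which contains this case. The answer is a product of gamma functions times a sum over tilings of an interval, with an explicit weight for each joint between tiles. From it we obtain the free energy at every composition, and show that it is analytic and strictly convex. For charges $1$ and $2$ at $\beta=2$, the partition functions of fixed total charge are the coefficients of the characteristic polynomial of a tridiagonal matrix.
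\end{abstract}
\maketitle

\section{Introduction}
\subsection{Dyson's integral and mixtures of charges}
Let $\T$ be the unit circle, let $dx$ be the uniform probability measure on $\T^n$, and write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The thermodynamics of $n$ equal charges on $\T$ with logarithmic repulsion is determined at all temperatures by Dyson's integral \cite{Dy62}, \cite[Ch.~4]{Fo10},
\begin{align}\label{dyson}
D_n(g):=\int_{\T^n}|\Delta(x)|^{2g}\,dx=\frac{\Gamma(1+ng)}{\Gamma(1+g)^n}.
\end{align}
Suppose instead that there are $N$ particles of charge $a>0$ and $M$ particles of charge $b>0$. At inverse temperature $\beta$ the partition function is
\begin{align}\label{Z}
Z_{N,M}=\frac{1}{N!\,M!}\int_{\T^N\times\T^M}|\Delta(x)|^{\beta a^2}|\Delta(y)|^{\beta b^2}\prod_{i=1}^N\prod_{j=1}^M|x_i-y_j|^{\beta ab}\,dx\,dy .
\end{align}
This is a one-dimensional model of a binary ionic mixture \cite{Fo84b}. The same integral is the squared norm of the ground state of the Calogero--Sutherland system with two different masses \cite{Se96}. When $M=1$ it is a case of the Morris integral \cite[Ch.~4]{Fo10}. The thermodynamics of the mixture, however, requires $N$ and $M$ to be large together.

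\subsection{Known evaluations and the problem at $\beta=2$}
Forrester \cite{Fo84a,Fo84b} solved the case $(a,b)=(1,2)$, $\beta=1$. Here the integrand is the modulus of a confluent Vandermonde determinant. A Laplace expansion separates the species, and each species is then integrated by a formula of de Bruijn, which leads to a Pfaffian. This technique applies also on the real line \cite{RSX13,FL19}, and it gives limit theorems for the numbers of particles of each kind \cite{SS14,DHR17}. As far as we know, this is up to scaling the only case of \eqref{Z} with $a\ne b$ whose free energy has been computed. (The generalised plasmas evaluated in \cite{BG87} have exponents which are not products of charges.)

For integer charges at $\beta=2$ the integrand is the squared modulus of a confluent Vandermonde determinant. Jokela, J\"arvinen and Keski-Vakkuri \cite{JJK08} used this to write the partition function as a signed sum over pairs of permutations. They pointed out that their formulas are usable only when there are few multiply charged particles. They raised the problem of removing this restriction, and of treating other temperatures, so as to understand the thermodynamic limit, the possible phase transitions and the analytic properties of the partition function. Sinclair \cite{Si12} later expressed partition functions with integer charges as Berezin integrals. At $\beta=2$ the double charges give a quartic fermionic interaction, so representations of this kind do not reduce to a Pfaffian. The problem has remained open even in its first case, that of charges $1$ and $2$.

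\subsection{Main results}
We solve this case as one member of two families in which the charge ratio is an arbitrary positive number. Let $Q=aN+bM$ be the total charge, and let $W_{N,M}$ be the set of words with $N$ letters of type $a$ and $M$ letters of type $b$. We read a word from left to right as a tiling of $[0,Q]$ by intervals of lengths $a$ and $b$. The $N+M-1$ points at which two tiles meet are its \emph{joints}, and they form the set $V(w)$.

\begin{theorem}\label{main}
Let $a,b>0$ and $\beta ab=2k$, where $k=1$ or $k=2$. For $N+M\ge1$,
\begin{align}\label{mainf}
Z_{N,M}=\frac{\Gamma(1+kQ/a)\,\Gamma(1+kQ/b)}{k\,Q^{k+1}}\,
\frac{a^{(k+1)N}\,b^{(k+1)M}}{\Gamma(1+ka/b)^N\,\Gamma(1+kb/a)^M}
\sum_{w\in W_{N,M}}\ \prod_{v\in V(w)}\frac{1}{v\,(Q^k-v^k)} .
\end{align}
\end{theorem}

All terms of the sum are positive, and the joints have no pair interaction. This allows us to compute the free energy at every composition (Theorem \ref{free}). It is analytic and strictly convex, so on both isotherms the species mix without a phase transition. The relation between composition and chemical potential has a ratio of four gamma functions as its Laplace transform (Proposition \ref{eos}). For charges $1$ and $2$ at $\beta=2$, formula \eqref{mainf} becomes
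\begin{align}\label{onetwo}
Z_{N,M}=\sum_{\substack{0<v_1<\dots<v_M<Q\\ v_{j+1}-v_j\ge2}}\ \prod_{j=1}^M\frac{v_j(Q^2-v_j^2)}{3},\qquad Q=N+2M,
\end{align}
where the $v_j$ are integers. Consequently the grand partition function at fixed total charge has only negative zeros, and the number of double charges obeys a central limit theorem (Corollary \ref{clt}). For $k=1$ the method also evaluates the Gaussian analogue of \eqref{Z} as a product (Proposition \ref{mehta}).

The proof uses Jack polynomials with parameters $a/b$ and $b/a$. Their dual Cauchy identity takes the place of the Laplace expansion. For $k=2$, a vanishing integral of Rains and Vazirani \cite{RV07} takes the place of de Bruijn's formula. Jack expansions were applied earlier by Fendley, Lesage and Saleur \cite{FLS95} to the neutral gas with charges $\pm1$. The standard facts that we need are stated in Appendix \ref{app}.

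\section{The partition function as a sum over tilings}\label{sec2}
This section contains the proof of Theorem \ref{main}. We first write $Z_{N,M}$ as a sum over words, then find how a term changes when two neighbouring tiles are interchanged, and finally evaluate one term. Throughout $g=a/b$, so that the exponents in \eqref{Z} are $2kg$, $2k/g$ and $2k$.

\subsection{Separation of the species}
For a weakly decreasing $\kappa\in\mathbb Z^n$, let $P_\kappa(z;g)$ be the monic Jack polynomial in $z_1,\dots,z_n$ associated with the weight $|\Delta|^{2g}$. We write $\eps_r$ for the $r$-th unit vector, and
\begin{align*}
\bar\imath=n+1-i,\qquad \kappa^*=(-\kappa_n,\dots,-\kappa_1),\qquad \ell_i(\kappa)=\kappa_i+g\Big(\frac{n+1}{2}-i\Big).
\end{align*}

In a word $w\in W_{N,M}$, number the tiles of each type from right to left. Let $\la_i(w)$ be the number of $b$-tiles to the left of the $i$-th $a$-tile, and let $\mu_j(w)$ be the number of $a$-tiles to the left of the $j$-th $b$-tile. Then $w\mapsto\la(w)$ is a bijection onto the partitions contained in $(M^N)$, and $\mu_j=N-\la'_{M+1-j}$. By \eqref{shift}, the dual Cauchy identity \eqref{dual} can thus be written
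\begin{align}\label{cauchy}
\prod_{i=1}^N\prod_{j=1}^M(y_j-x_i)=\sum_{w\in W_{N,M}}(-1)^{|\la(w)|}P_{\la(w)}(x;g)\,P_{\mu(w)}(y;1/g).
\end{align}

For $k=2$ we will use \eqref{cauchy} with every variable repeated. Given a Laurent polynomial $F$ in $n=2N$ variables, not necessarily symmetric, put
\begin{align*}
\widetilde F(x)=F(x_1,\dots,x_N,x_N,\dots,x_1),\qquad \cL(F)=\int_{\T^N}\widetilde F(x)\,|\Delta(x)|^{4g}\,dx .
\end{align*}
Integration by parts will be based on
\begin{align}\label{logder}
x_i\partial_{x_i}|\Delta(x)|^{4g}=2g\sum_{l\ne i}c(x_i,x_l)\,|\Delta(x)|^{4g},\qquad c(x,y)=\frac{x+y}{x-y},
\end{align}
where $x\partial_x$ means $-\mathrm{i}\,\partial/\partial(\arg x)$. The right hand side is integrable for all $g>0$.

The next proposition is the Jack case of one of the vanishing integrals in \cite[\S4]{RV07}. We include a short proof, which is a differential version of the Hecke algebra argument used there.

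\begin{proposition}\label{vanish}
We have $\cL(P_\kappa(\,\cdot\,;g))=0$ unless $\kappa=\kappa^*$.
\end{proposition}
\begin{proof}
Let $Y_1,\dots,Y_{2N}$ be the Cherednik operators \eqref{cher}. We claim that
\begin{align}\label{ann}
\cL\big((Y_i+Y_{\bar\imath})F\big)=0\qquad\text{for all $F$ and all $i\le N$}.
\end{align}
In $Y_i+Y_{\bar\imath}$, the terms belonging to the pair $\{i,\bar\imath\}$ cancel. Hence the restriction of $(Y_i+Y_{\bar\imath})F$ to the repeated variables is
\begin{align*}
x_i\partial_{x_i}\widetilde F+2g\sum_{l\ne i}c(x_i,x_l)\widetilde F
+\frac g2\sum_{l\ne i}\ \sum_{p\in\{i,\bar\imath\}}\ \sum_{j\in\{l,\bar l\}}\big(\operatorname{sgn}(j-p)-c(x_i,x_l)\big)\widetilde{s_{pj}F},
\end{align*}
with $l\le N$. By \eqref{logder}, the first two terms times $|\Delta|^{4g}$ form a total derivative. In the last sum fix $l$ and interchange $x_i$ with $x_l$. This turns $\widetilde{s_{pj}F}$ into $\widetilde{s_{\bar p\bar\jmath}F}$ and reverses the sign of $c(x_i,x_l)$. Since $\operatorname{sgn}(\bar\jmath-\bar p)=-\operatorname{sgn}(j-p)$, the sum over $p$ and $j$ is antisymmetric in $x_i,x_l$, and its integral is zero. This proves \eqref{ann}.

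The $Y_i$ commute, so for odd $m$ the operator $Y_i^m+Y_{\bar\imath}^m$ is a multiple of $Y_i+Y_{\bar\imath}$. Summing over $i\le N$ and applying the result to $P_\kappa$, we get
\begin{align*}
\Big(\sum_{i=1}^{2N}\ell_i(\kappa)^m\Big)\cL(P_\kappa)=0 .
\end{align*}
If $\cL(P_\kappa)\ne0$, the numbers $\ell_i$ and $-\ell_i$ therefore have the same power sums, and so form the same set. The $\ell_i$ are strictly decreasing, whence $\ell_{\bar\imath}=-\ell_i$, that is, $\kappa=\kappa^*$.
\end{proof}

For a partition $\la=(\la_1,\dots,\la_N)$, with zero parts allowed, define
\begin{align*}
I_1(\la;g)=\int_{\T^N}|P_\la(x;g)|^2|\Delta(x)|^{2g}\,dx,\qquad I_2(\la;g)=\cL\big(P_{(\la,\la^*)}(\,\cdot\,;g)\big).
\end{align*}
In particular $I_k((0^N);g)=D_N(kg)$.

\begin{proposition}\label{sep}
For $k=1,2$,
\begin{align*}
N!\,M!\,Z_{N,M}=\sum_{w\in W_{N,M}}\Omega_k(w),\qquad \Omega_k(w)=I_k(\la(w);g)\,I_k(\mu(w);1/g).
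\end{align*}
\end{proposition}
\begin{proof}
For $k=1$, take the squared modulus of \eqref{cauchy} and use orthogonality.

For $k=2$, note that $|x-y|^4=(y-x)^4/(x^2y^2)$ on $\T^2$. Apply \eqref{cauchy} with $(2N,2M)$ in place of $(N,M)$, repeat each variable, and divide by $\prod_i x_i^{2M}\prod_j y_j^{2N}$. This expresses $\prod_{i,j}|x_i-y_j|^4$ as a sum over $\omega\in W_{2N,2M}$, where by \eqref{shift} each part of $\la(\omega)$ is lowered by $M$ and each part of $\mu(\omega)$ by $N$. By Proposition \ref{vanish}, the integral over $x$ vanishes unless $\la_i(\omega)=2M-\la_{\bar\imath}(\omega)$ for all $i$.

Reversing $\omega$ replaces $\la_i$ by $2M-\la_{\bar\imath}$, so the surviving words are the palindromes. Each consists of the reverse of some $w\in W_{N,M}$ followed by $w$. Its lowered indices are $(\la(w),\la(w)^*)$ and $(\mu(w),\mu(w)^*)$, and its sign is $(-1)^{2NM}=1$.
\end{proof}

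\subsection{Interchange of two tiles}
The Pieri formula \eqref{pieri} gives a recurrence for $I_k$; see \cite[\S8]{Ra05} for this way of computing the non-zero values of a vanishing integral. The recurrence involves the function
\begin{align}\label{h}
h(d)=\frac{(d-g)(d+g-1)}{d(d-1)}=h(1-d).
\end{align}

\begin{proposition}\label{rec}
Let $\la$ and $\la+\eps_r$ be partitions with $N$ parts. Put $\kappa=\la$ if $k=1$ and $\kappa=(\la,\la^*)$ if $k=2$, and write $\ell_i=\ell_i(\kappa)$ for $1\le i\le kN$. Then
\begin{align}\label{recf}
I_k(\la+\eps_r;g)=\Big(\frac{2\ell_r+1+g}{2\ell_r+1-g}\Big)^{k-1}\,
\frac{\prod_{i>r}h(\ell_i-\ell_r)}{\prod_{i<r}h(\ell_i-\ell_r)}\;I_k(\la;g).
\end{align}
In particular $I_k(\la;g)>0$ for all $\la$.
\end{proposition}
\begin{proof}
We have $\ell_i-\ell_r\ge1+g$ for $i<r$ and $\ell_i-\ell_r\le-g$ for $i>r$. If $k=2$ we also have $\ell_r\ge g/2$. So every factor in \eqref{recf} is finite and positive.

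Let $\nu=(\kappa+\eps_r)^*$. Then $\ell_{\bar r}(\nu)=-\ell_r-1$, while $\ell_{\bar\imath}(\nu)=-\ell_i$ for $i\ne r$. By \eqref{h}, the Pieri coefficients satisfy
\begin{align*}
\psi_r(\kappa)=\prod_{i<r}h(\ell_i-\ell_r),\qquad \psi_{\bar r}(\nu)=\prod_{i>r}h(\ell_i-\ell_r).
\end{align*}
For $k=1$, evaluate $\int p_1P_\kappa P_\nu|\Delta|^{2g}dx$ in two ways, by expanding either $p_1P_\kappa$ or $p_1P_\nu$. Since $P_\nu=\overline{P_{\kappa+\eps_r}}$ on the torus, orthogonality gives $\psi_r(\kappa)I_1(\la+\eps_r;g)=\psi_{\bar r}(\nu)I_1(\la;g)$, as required.

For $k=2$, put $E=\sum_{i=1}^{2N}z_i^2\partial_{z_i}$. The integral of $\sum_{i\le N}x_i\partial_{x_i}\big(x_i\widetilde F|\Delta|^{4g}\big)$ is zero. By \eqref{logder} this says that
\begin{align*}
\cL\big(2EF+(1+g(2N-2))\,p_1F\big)=0 .
\end{align*}
The operator $H$ in \eqref{ham} satisfies $[H,p_1]=2E+(1+g(2N-1))p_1$. Hence $\cL$ annihilates $([H,p_1]-gp_1)P_\nu$, which by \eqref{ham} and \eqref{pieri} means
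\begin{align*}
\sum_j\big(2\ell_j(\nu)+1-g\big)\,\psi_j(\nu)\,\cL(P_{\nu+\eps_j})=0 .
\end{align*}
Here $\nu=\kappa-\eps_{\bar r}$, so by Proposition \ref{vanish} only $j=r$ and $j=\bar r$ contribute. As $r<\bar r$, we have $\psi_r(\nu)=\psi_r(\kappa)$. Therefore
\begin{align*}
(2\ell_r+1-g)\,\psi_r(\kappa)\,I_2(\la+\eps_r;g)=(2\ell_r+1+g)\,\psi_{\bar r}(\nu)\,I_2(\la;g),
\end{align*}
which is \eqref{recf}.
\end{proof}

According to \eqref{recf}, a tile interacts with every other tile of its own type. The main point of the proof is that the interactions of the two types telescope when they are multiplied.

\begin{proposition}\label{flip}
For $k=1,2$, the quantity $C_k=\Omega_k(w)\prod_{v\in V(w)}v(Q^k-v^k)$ is the same for all $w\in W_{N,M}$.
\end{proposition}
\begin{proof}
Suppose that in $w$ the interval $[u,u+a+b]$ is covered by an $a$-tile followed by a $b$-tile, and let $w'$ be obtained by interchanging them. Such moves and their inverses connect all words. The joint $v=u+a$ is replaced by $v'=u+b$, and the other joints are unchanged. Also $\la(w')=\la(w)+\eps_r$ and $\mu(w)=\mu(w')+\eps_{r'}$, where $r$ and $r'$ number the two tiles. Define
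\begin{align*}
\phi(s)=\frac{s-v'}{s-v},\qquad \Phi([s,t])=\frac{\phi(t)}{\phi(s)} .
\end{align*}

Take $k=1$. The $i$-th $a$-tile of $w$ is $[s,s+a]$ with $s=b\la_i+a(N-i)$. For $i\ne r$ we thus have $\ell_i-\ell_r=(s-u)/b$, and
\begin{align}\label{hphi}
h\Big(\frac{s-u}{b}\Big)=\frac{(s-v)(s+a-v')}{(s+a-v)(s-v')}=\Phi([s,s+a]).
\end{align}
By \eqref{recf}, the ratio $I_1(\la(w');g)/I_1(\la(w);g)$ has a factor $\Phi$ for each $a$-tile to the left of the pair, and a factor $1/\Phi$ for each $a$-tile to its right. Exchanging the roles of $a$ and $b$ inverts $\phi$ and reverses the direction of the move. So the same description holds for $I_1(\mu(w');1/g)/I_1(\mu(w);1/g)$ in terms of the $b$-tiles. Together these tiles cover $[0,u]$ and $[u+a+b,Q]$. Since $\phi(u)\phi(u+a+b)=1$, we obtain
\begin{align}\label{flip1}
\frac{\Omega_1(w')}{\Omega_1(w)}=\frac{\phi(u)}{\phi(0)}\,\frac{\phi(u+a+b)}{\phi(Q)}=\frac{v(Q-v)}{v'(Q-v')} .
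\end{align}

Now take $k=2$. The numbers $b\ell_i$, $1\le i\le2N$, are the centres of the $a$-tiles and of their mirror images in the origin, and \eqref{hphi} applies to all of these. The tiles in $[0,Q]$ contribute \eqref{flip1} again. The mirror images of the tiles which do not move cover $[-u,0]$ and $[-Q,-u-a-b]$, and contribute
\begin{align}\label{mirror}
\frac{\phi(0)}{\phi(-u)}\,\frac{\phi(-u-a-b)}{\phi(-Q)} .
\end{align}
There remain the first factor in \eqref{recf} and the mirror image of the moving tile. For type $a$ we have $b\ell_r=u+a/2$, and these give
\begin{align*}
\chi(a,b)=\frac{2u+2a+b}{2u+b}\,\Phi([-u-a,-u])=\frac{(2u+2a+b)(2u+2a)}{(2u+a)(2u+a+b)} .
\end{align*}
For type $b$ they give $1/\chi(b,a)$. Now
\begin{align*}
\frac{\chi(a,b)}{\chi(b,a)}=\frac{2u+b}{2u+a}\cdot\frac{2u+2a+b}{2u+a+2b}\cdot\frac{u+a}{u+b}=\frac{\phi(-u)}{\phi(-u-a-b)\,\phi(0)},
\end{align*}
and the product of this with \eqref{mirror} is $1/\phi(-Q)=(Q+v)/(Q+v')$. Hence
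\begin{equation*}
\frac{\Omega_2(w')}{\Omega_2(w)}=\frac{v(Q^2-v^2)}{v'(Q^2-v'^2)} .\qedhere
\end{equation*}
\end{proof}

\subsection{The normalisation}
To find $C_k$ we use the word in which all $b$-tiles come first. It has $\la=(M^N)$ and $\mu=(0^M)$. By \eqref{shift}, $I_1((M^N);g)=D_N(g)$. The corresponding value for $k=2$ is as follows, with $(c)_m=c(c+1)\cdots(c+m-1)$.

\begin{proposition}\label{rect}
We have
\begin{align*}
I_2((M^N);g)=D_N(2g)\,\frac{(1+2gN)_{2M}}{(1+gN)_{2M}}\prod_{j=1}^N\frac{2M+gj}{M+gj}.
\end{align*}
\end{proposition}
\begin{proof}
Write $R_m=I_2((m^N);g)$ and $s=2m+1$. We pass from $(m^N)$ to $((m+1)^N)$ by applying \eqref{recf} for $r=1,\dots,N$ in turn. The factors with $i\le N$ equal $h(1+g|i-r|)^{\pm1}$, and they cancel in pairs. With $t=N-r$, the other factors at step $r$ are
\begin{align*}
\frac{s+g(2t+2)}{s+2gt}\ \prod_{j=t+1}^{2t+1}h(s+gj)\prod_{j=2t+2}^{t+N}h(s+1+gj).
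\end{align*}
Both products telescope, leaving
\begin{align*}
\frac{(s+gt)(s+g(t+N+1))}{(s+2gt)(s+g(2t+1))}\cdot\frac{s-1+g(2t+2)}{s-1+g(t+1)}\cdot\frac{s+1+g(2t+1)}{s+1+g(t+N)} .
\end{align*}
Put $G(c)=\prod_{j=1}^N(c+2gj)/(c+gj)$. Multiplying each of the three fractions over $t=0,\dots,N-1$, we get
\begin{align*}
\frac{R_{m+1}}{R_m}=\frac{s+2gN}{s+gN}\cdot G(s-1)\cdot\frac{s+1+2gN}{(s+1+gN)\,G(s+1)} .
\end{align*}
Now multiply over $m=0,\dots,M-1$, and use $R_0=D_N(2g)$ and $G(0)/G(2M)=\prod_{j=1}^N(2M+gj)/(M+gj)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of \eqref{mainf} are symmetric in the two species and depend on $a,b$ only through $g$. So we may assume $N\ge1$, $b=1$ and $a=g$. The word chosen above has joints $1,\dots,M$ and $M+gj$ for $1\le j<N$. Hence
\begin{align*}
\prod_v v(Q-v)=\frac{N!\,M!\,g^N}{Q^2}\,(1+gN)_M\prod_{j=1}^N(M+gj),\qquad
\prod_v(Q+v)=\frac{(1+Q)_M}{2Q}\prod_{j=N+1}^{2N}(2M+gj).
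\end{align*}
Using Proposition \ref{rect} and $(1+gN)_M(1+Q)_M=(1+gN)_{2M}$, we find for both values of $k$ that
\begin{align*}
\frac{C_k}{N!\,M!}&=\frac{g^N}{kQ^{k+1}}\,D_N(kg)\,(1+kgN)_{kM}\;D_M(k/g)\prod_{j=1}^{kN}(kM+gj)\\
&=\frac{g^{(k+1)N}}{kQ^{k+1}}\,\frac{\Gamma(1+kQ)\,\Gamma(1+kQ/g)}{\Gamma(1+kg)^N\,\Gamma(1+k/g)^M},
\end{align*}
where the second line follows from \eqref{dyson}. Propositions \ref{sep} and \ref{flip} now give \eqref{mainf}.
\end{proof}

\begin{remark}
Let $\partial=d/dt$, and solve $\partial(Q^k-\partial^k)\Psi=(Xe^{at}+Ye^{bt})\Psi$ by iteration from $\Psi=1$. The sum in \eqref{mainf} is the coefficient of the resonant term $X^NY^Me^{Qt}$ on the right. Equations of orders two and three of this type are attached to the sine-Gordon and Bullough--Dodd theories by the ODE/IM correspondence \cite{DDT07}, from which the form of the sum can be guessed. The proof does not use that correspondence.
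\end{remark}

\section{The thermodynamic limit}\label{sec3}
Let $\beta ab=2k$ with $k=1$ or $2$. We place the gas on a circle of circumference $Q$, with a uniform background of charge density $-1$. When the background energies are included and positions are measured by arc length, the partition function is
\begin{align*}
\mathcal Z_{N,M}=Q^{N+M}\,(Q/2\pi)^{-\beta(a^2N+b^2M)/2}\,Z_{N,M}.
\end{align*}
Since $\beta(a^2N+b^2M)/2=k(Q/a+Q/b-N-M)$, Theorem \ref{main} gives
\begin{align}\label{phys}
\mathcal Z_{N,M}=\frac{\Gamma(1+kQ/a)\,\Gamma(1+kQ/b)}{k\,(Q/2\pi)^{kQ/a+kQ/b}}\;c_a^N\,c_b^M\,S_{N,M},\qquad
S_{N,M}=\sum_{w\in W_{N,M}}\prod_{v\in V(w)}\frac1{q(v/Q)},
\end{align}
where
\begin{align*}
q(t)=t(1-t^k),\qquad c_a=\frac{a^{k+1}}{(2\pi)^k\,\Gamma(1+ka/b)},\qquad c_b=\frac{b^{k+1}}{(2\pi)^k\,\Gamma(1+kb/a)} .
\end{align*}

\subsection{The equation of state}
The sum $S_{N,M}$ describes close-packed rods in a slowly varying field. Accordingly, for $\eta\in\mathbb R$ and $0<t<1$, let $\theta=\theta(\eta,t)$ be the unique real solution of
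\begin{align}\label{theta}
e^{a(\eta-\theta)}+e^{-b\theta}=q(t),\qquad\text{and put}\qquad \Theta(\eta)=\int_0^1\theta(\eta,t)\,dt .
\end{align}
Write $\xi=e^{a(\eta-\theta)}/q(t)\in(0,1)$. Implicit differentiation gives
\begin{align}\label{der}
\rho:=\frac{\partial\theta}{\partial\eta}=\frac{a\xi}{a\xi+b(1-\xi)},\qquad
\frac{\partial\theta}{\partial t}=-\frac{q'(t)/q(t)}{a\xi+b(1-\xi)} .
\end{align}
Thus for fixed $\eta$ there is a constant $C$ such that
\begin{align}\label{bounds}
|\theta|+|\log\xi|+|\log(1-\xi)|\le C\big(1+|\log q(t)|\big),\qquad \Big|\frac{\partial\theta}{\partial t}\Big|\le\frac{C}{t(1-t)} .
\end{align}
In particular $\Theta$ is finite and $\Theta'=\int_0^1\rho\,dt$. It will follow from Theorem \ref{free} that $\Theta'(\eta)$ is the fraction of the charge carried by species $a$ when the conjugate chemical potential equals $\eta/\beta$, up to an additive constant.

\begin{proposition}\label{eos}
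The function $\Theta$ is real analytic, $\Theta''>0$, and $\Theta'$ maps $\mathbb R$ onto $(0,1)$. For $-a<\operatorname{Re}s<b$,
\begin{align}\label{MB}
\int_{\mathbb R}e^{s\eta}\,\Theta''(\eta)\,d\eta=\frac{\Gamma(1+s/a)\,\Gamma(1-s/b)\,\Gamma(\tau/k)}{k\,\Gamma(\tau+\tau/k)},\qquad \tau=1+\frac sa-\frac sb .
\end{align}
\end{proposition}
\begin{proof}
Put $U(\xi)=a^{-1}\log\xi-b^{-1}\log(1-\xi)$. By \eqref{theta},
\begin{align*}
\eta=U(\xi)+\Big(\frac1a-\frac1b\Big)\log q(t),\qquad U'(\xi)=\frac{a\xi+b(1-\xi)}{ab\,\xi(1-\xi)} .
\end{align*}
For fixed $t$, therefore, $\xi$ and $\rho$ increase from $0$ to $1$ as $\eta$ runs over $\mathbb R$. The derivative $\partial_\eta\rho=(d\rho/d\xi)/U'(\xi)$ is positive and uniformly bounded. This proves that $\Theta''>0$ and that $\Theta'$ has range $(0,1)$.

Next, $(1-\rho)U'(\xi)=1/(a\xi)$. For $0<\operatorname{Re}s<b$, integration by parts gives
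\begin{align*}
\int_0^1e^{sU(\xi)}\frac{d\rho}{d\xi}\,d\xi=\frac sa\int_0^1\xi^{s/a-1}(1-\xi)^{-s/b}\,d\xi=\frac{\Gamma(1+s/a)\,\Gamma(1-s/b)}{\Gamma(\tau)} .
\end{align*}
The two outer expressions are analytic for $-a<\operatorname{Re}s<b$, so they agree on that strip, where also $\operatorname{Re}\tau>0$. The integral $\int e^{s\eta}\partial_\eta\rho\,d\eta$ equals $q(t)^{\tau-1}$ times this quantity. Since $\int_0^1q(t)^{\tau-1}dt=\Gamma(\tau/k)\Gamma(\tau)/(k\Gamma(\tau+\tau/k))$, Fubini's theorem gives \eqref{MB}.

By Stirling's formula, on the imaginary axis the right hand side of \eqref{MB} is bounded by a power of $1+|s|$ times $\exp(-\pi|s|/\max(a,b))$. Fourier inversion then shows that $\Theta''$ is analytic in the strip $|\operatorname{Im}\eta|<\pi/\max(a,b)$.
\end{proof}

Ratios of gamma functions similar to \eqref{MB} with $k=1$ are known from the boundary sine-Gordon model \cite{FS98}.

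\subsection{The free energy}
We can now take the limit at fixed composition.

\begin{theorem}\label{free}
Let $Q\to\infty$ with $aN/Q\to\gamma\in(0,1)$. Then $Q^{-1}\log\mathcal Z_{N,M}$ converges to
\begin{align*}
-\beta f(\gamma)=\frac ka\log\frac{2\pi k}{ea}+\frac kb\log\frac{2\pi k}{eb}+\frac\gamma a\log c_a+\frac{1-\gamma}{b}\log c_b+\min_{\eta\in\mathbb R}\big(\Theta(\eta)-\gamma\eta\big).
\end{align*}
The free energy $f$ is real analytic on $(0,1)$, and $f''>0$.
\end{theorem}
\begin{proof}
By Proposition \ref{eos} the minimum is attained at the unique $\eta$ with $\Theta'(\eta)=\gamma$. This $\eta$ depends analytically on $\gamma$, and $\beta f''(\gamma)=1/\Theta''(\eta)$. Fix this $\eta$. By \eqref{phys} and Stirling's formula, it remains to show that $Q^{-1}\log S_{N,M}\to\Theta(\eta)-\gamma\eta$.

Lay tiles at random from left to right, starting at $0$. The first tile is chosen by a fair coin. When the length covered is $v\in(0,Q)$, the next tile has type $a$ with probability $\xi(v/Q)$ and type $b$ otherwise. We stop when the length covered is at least $Q$. Let $w\in W_{N,M}$ have joints $v_1<\dots<v_{n-1}$, and put $v_n=Q$. By \eqref{theta}, the probability of obtaining $w$ is
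\begin{align*}
\exp\Big(\eta aN-\sum_{j=1}^{n-1}(v_{j+1}-v_j)\,\theta(\eta,v_j/Q)+O(1)\Big)\prod_{j=1}^{n-1}\frac1{q(v_j/Q)} .
\end{align*}
Every joint is at distance at least $\min(a,b)$ from $0$ and from $Q$. So by \eqref{bounds} the Riemann sum in the exponent is $Q\Theta(\eta)+O(\log Q)$, uniformly in $w$. Summing over $w$,
\begin{align}\label{tilt}
S_{N,M}=\mathbb P(W_{N,M})\,\exp\big(Q\Theta(\eta)-\eta aN+O(\log Q)\big).
\end{align}
We must show that $\mathbb P(W_{N,M})\ge e^{-o(Q)}$.

Fix $0<\delta<1/2$, and pause when the length covered first reaches or exceeds $(1-\delta)Q$. If a tile of length $l$ is laid at $v>0$, the variable $l\,(\mathbf 1_{\text{type }a}-\rho(v/Q))$ is bounded, and by \eqref{der} it has conditional mean zero. The sum of these variables up to the pause therefore has mean zero and variance $O(Q)$. It follows that the lengths covered by the two types, divided by $Q$, converge in probability to
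\begin{align*}
\int_0^{1-\delta}\rho\,dt<\gamma\qquad\text{and}\qquad\int_0^{1-\delta}(1-\rho)\,dt<1-\gamma .
\end{align*}
So with probability tending to $1$, fewer than $N$ tiles of type $a$ and fewer than $M$ of type $b$ have been used, and the word can be completed to an element of $W_{N,M}$. The joints of a completion lie in $[(1-\delta)Q,\,Q-\min(a,b)]$ and are at least $\min(a,b)$ apart. By \eqref{bounds}, for large $Q$ any given completion has conditional probability at least $\exp(-C'Q\,\delta\log(1/\delta))$, with $C'$ independent of $\delta$. Letting $Q\to\infty$ and then $\delta\to0$ finishes the proof.
\end{proof}

\section{Special cases}
When $b=2a$, a tiling is a matching of a path graph, and the sum in \eqref{mainf} is a coefficient of a tridiagonal determinant. We treat the two temperatures in turn, and then the harmonic well.

\subsection{Charges $1$ and $2$ at $\beta=2$}
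Here $k=2$, and the factor in front of the sum in \eqref{mainf} is
\begin{align*}
\frac{(2Q)!\,Q!}{2Q^3\,3^M}=3^{-M}\prod_{v=1}^{Q-1}v(Q^2-v^2).
\end{align*}
The integers in $(0,Q)$ which are not joints are the midpoints of the tiles of length $2$. This proves \eqref{onetwo}. For $M=1$ it gives $Q^2(Q^2-1)/12$, the value found in \cite{JJK08}. For $N=1$, $M=2$ it gives $8\cdot16+8\cdot12+14\cdot12=392$, in agreement with the direct evaluation $\frac12\sum_m(-1)^m\binom{8}{4+m}\binom{4}{2+m}^2$.

Define the grand partition function at fixed total charge by
\begin{align*}
\Xi_Q(\zeta)=\sum_{N+2M=Q}\Big(\frac{3\zeta}{Q^3}\Big)^{M}Z_{N,M}.
\end{align*}
For $\zeta>0$ we regard $M$ as a random variable, with probabilities proportional to the terms of this sum.

\begin{corollary}\label{clt}
The zeros of $\Xi_Q$ are simple and lie in $(-\infty,-3\sqrt3/8\,]$. For fixed $\zeta>0$, the variable $M$ is distributed as a sum of independent Bernoulli variables. With $q(t)=t(1-t^2)$, as $Q\to\infty$,
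\begin{align*}
\frac{\mathbb EM}{Q}\to\frac12-\frac12\int_0^1\frac{dt}{\sqrt{1+4\zeta q(t)}},\qquad
\frac{\operatorname{Var}M}{Q}\to\int_0^1\frac{\zeta q(t)\,dt}{(1+4\zeta q(t))^{3/2}},
\end{align*}
and $(M-\mathbb EM)/\sqrt{\operatorname{Var}M}$ converges in law to a standard normal variable.
\end{corollary}
\begin{proof}
Let $J$ be the $Q\times Q$ symmetric tridiagonal matrix with zero diagonal and $J_{v,v+1}=\sqrt{q(v/Q)}$. Its eigenvalues are simple and symmetric about $0$. By \eqref{onetwo},
\begin{align*}
\Xi_Q(\zeta)=\det\big(1+\mathrm{i}\sqrt\zeta\,J\big)=\prod_{\omega>0}(1+\zeta\omega^2),
\end{align*}
where $\omega$ runs over the positive eigenvalues. They satisfy $\omega^2\le4\max q=8/(3\sqrt3)$, which locates the zeros. The product also shows that $M$ has the law of a sum of independent Bernoulli variables with means $\zeta\omega^2/(1+\zeta\omega^2)$.

Counting closed walks gives $Q^{-1}\operatorname{tr}J^{2m}\to\binom{2m}{m}\int_0^1q^m\,dt$. So the empirical law of the eigenvalues converges to that of $2\sqrt{q(t)}\cos\varphi$, with $(t,\varphi)$ uniform on $(0,1)\times(0,\pi)$. The limits of the mean and variance follow from $\pi^{-1}\int_0^\pi(1+c\cos^2\varphi)^{-1}d\varphi=(1+c)^{-1/2}$ and its derivative in $c$. The variance tends to infinity, so Lindeberg's theorem applies.
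\end{proof}

\subsection{Charges $1$ and $2$ at $\beta=1$}
Here $k=1$. The same reduction gives a path with edge weights $v(Q-v)$. The associated matrix is the Sylvester--Kac matrix, whose eigenvalues are $Q-1,Q-3,\dots,1-Q$. Hence
\begin{align*}
Z_{N,M}=\frac{2^{N+M}\,\Gamma(1+Q/2)}{\pi^{N/2}\,Q!}\;[\zeta^M]\prod_{j=1}^{\lfloor Q/2\rfloor}\big(1+\zeta\,(Q+1-2j)^2\big),
\end{align*}
and inversion of \eqref{MB} gives $\Theta'(\eta)=e^{\eta}\arctan e^{-\eta}$. These are the known results for the Pfaffian case \cite{Fo84a}, \cite{SS14}.

\subsection{The harmonic well at $\beta ab=2$}
Let the particles lie on the real line, where a particle at $x$ has potential energy $x^2/4$ times its charge. Consider independent vectors $x\in\mathbb R^N$ and $y\in\mathbb R^M$ with densities proportional to
\begin{align}\label{gauss}
|\Delta(x)|^{2a/b}\,e^{-\sum_i x_i^2/(2b)}\qquad\text{and}\qquad|\Delta(y)|^{2b/a}\,e^{-\sum_j y_j^2/(2a)} .
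\end{align}
Their normalisations are Mehta integrals \cite[Ch.~4]{Fo10}, so the partition function of the mixture is determined by the following average. For $b=2a$ it was found in \cite{RSX13}.

\begin{proposition}\label{mehta}
For all $a,b>0$,
\begin{align*}
\mathbb E\prod_{i=1}^N\prod_{j=1}^M(x_i-y_j)^2=\prod_{i=1}^N\prod_{j=1}^M(ai+bj).
\end{align*}
\end{proposition}
\begin{proof}
We may assume $N,M\ge1$. Let $R=\prod_{i,j}(y_j-x_i)$ and $u_{ij}=1/(x_i-y_j)$. Put $T_1=\sum_i\sum_{j\ne m}u_{ij}u_{im}$ and $T_2=\sum_j\sum_{i\ne l}u_{ij}u_{lj}$. Let $L_x$ and $L_y$ be the operators \eqref{lap} with parameters $g$ and $1/g$. From $(u_{ij}-u_{lj})/(x_i-x_l)=-u_{ij}u_{lj}$ we get $bL_xR=(bT_1-aT_2)R$, and likewise $aL_yR=(aT_2-bT_1)R$. Thus $R$ is fixed by $e^{-(bL_x+aL_y)/2}$, and \eqref{cauchy} remains true when the Jack polynomials are replaced by generalised Hermite polynomials.

By orthogonality, $\mathbb ER^2=\sum_w\Omega(w)$, where $\Omega(w)$ is the product of the two squared norms. Under the interchange in Proposition \ref{flip}, the double products in \eqref{hnorm} contribute a factor $v'/v$ in addition to \eqref{flip1}. So $\Omega(w)\,Q\prod_{v\in V(w)}(Q-v)$ does not depend on $w$. For the word with all $b$-tiles first, it equals
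\begin{align*}
\prod_{i=0}^{N-1}\prod_{j=1}^M(ai+bj)\cdot a^NN!\prod_{j=1}^M(aN+bj)=a^Nb^MN!\,M!\prod_{i=1}^N\prod_{j=1}^M(ai+bj).
\end{align*}
Finally, $\sum_wQ^{-1}\prod_{v\in V(w)}(Q-v)^{-1}=1/(a^Nb^MN!\,M!)$, by induction on removing the first tile.
\end{proof}

\section{Concluding remarks}
On the isotherms $\beta ab=2$ and $\beta ab=4$, the long-range interaction of the circular mixture can be traded for a one-body weight on the joints of a tiling, whatever the charge ratio. Table \ref{t1} lists the weights obtained.

\begin{table}[htbp]
\caption{Weights of the joints}\label{t1}
\begin{tabular}{llll}\hline\hline
Geometry & $\beta ab$ & Weight of a joint $v$ & Examples $(a,b;\beta)$\\ \hline
circle & $2$ & $1/\big(v(Q-v)\big)$ & $(1,2;1)$, $(1,3;2/3)$\\
circle & $4$ & $1/\big(v(Q^2-v^2)\big)$ & $(1,2;2)$, $(1,4;1)$\\
harmonic well & $2$ & $1/(Q-v)$ & $(1,2;1)$, $(1,3;2/3)$\\
\hline\hline
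\end{tabular}
\end{table}

The following questions are not answered here.
\begin{enumerate}
\item The problem in \cite{JJK08} was raised for arbitrary integer charges. We have no analogue of \eqref{mainf} for three or more species, or for other values of $\beta ab$. The formula itself fails for $k=3$: at $a=b$ and $N=M=1$ it would give $600/7$ in place of $20$.
\item In the Pfaffian case all correlation functions are known \cite[\S6.7]{Fo10}. It would be of interest to find the pair correlations for charges $1$ and $2$ at $\beta=2$.
\item We do not know a counterpart of Proposition \ref{mehta} for $\beta ab=4$.
\end{enumerate}

\appendix
\section{Jack polynomials}\label{app}
We state the published results used above; see \cite[Ch.~VI]{Ma95} and \cite[Chs.~11--13]{Fo10}, where the parameter is $\alpha=1/g$.

The polynomials $P_\kappa(z;g)$ are symmetric and homogeneous, have real coefficients and leading monomial $z^\kappa$, and are orthogonal on $\T^n$ for the weight $|\Delta(z)|^{2g}$. They are extended from partitions to all weakly decreasing $\kappa\in\mathbb Z^n$ by the first of the relations
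\begin{align}\label{shift}
P_{\kappa+(1^n)}(z;g)=z_1\cdots z_n\,P_\kappa(z;g),\qquad P_\kappa(z_1^{-1},\dots,z_n^{-1};g)=P_{\kappa^*}(z;g).
\end{align}
They satisfy $HP_\kappa=\sum_i\big(\ell_i(\kappa)^2-\ell_i(0)^2\big)P_\kappa$, where
\begin{align}\label{ham}
H=\sum_i(z_i\partial_{z_i})^2+g\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}\,(z_i\partial_{z_i}-z_j\partial_{z_j}).
\end{align}
With $p_1=z_1+\dots+z_n$ and $h$ as in \eqref{h}, the Pieri formula is
\begin{align}\label{pieri}
p_1P_\kappa=\sum_j\psi_j(\kappa)\,P_{\kappa+\eps_j},\qquad \psi_j(\kappa)=\prod_{i<j}h\big(\ell_i(\kappa)-\ell_j(\kappa)\big),
\end{align}
where the sum is over those $j$ for which $\kappa+\eps_j$ is weakly decreasing. With $\la'$ the conjugate partition, the dual Cauchy identity is
\begin{align}\label{dual}
\prod_{i=1}^N\prod_{j=1}^M(1+x_iy_j)=\sum_{\la\subseteq(M^N)}P_\la(x;g)\,P_{\la'}(y;1/g).
\end{align}

Let $s_{ij}$ interchange $z_i$ and $z_j$. The Cherednik operators
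\begin{align}\label{cher}
Y_i=z_i\partial_{z_i}+\frac g2\sum_{j\ne i}\Big(\frac{z_i+z_j}{z_i-z_j}\,(1-s_{ij})+\operatorname{sgn}(j-i)\,s_{ij}\Big)
\end{align}
act on Laurent polynomials and commute with each other. For every symmetric polynomial $F$ one has $F(Y_1,\dots,Y_n)P_\kappa=F(\ell_1(\kappa),\dots,\ell_n(\kappa))P_\kappa$; see also \cite{Op95}.

Lastly, put
\begin{align}\label{lap}
L_x=\sum_i\partial_{x_i}^2+2g\sum_{i<j}\frac{\partial_{x_i}-\partial_{x_j}}{x_i-x_j}.
\end{align}
For $g=a/b$, the generalised Hermite polynomials $\mathcal H_\la=e^{-bL_x/2}P_\la(x;g)$ are orthogonal for the first density in \eqref{gauss} \cite{BF97}. Their norms, computed there, are related to the norms on the torus by
\begin{align}\label{hnorm}
\mathbb E\,\mathcal H_\la^2=\frac{I_1(\la;g)}{D_N(g)}\prod_{i=1}^N\prod_{j=1}^{\la_i}\big(a(N-i)+bj\big).
\end{align}

\small
\begin{thebibliography}{99}
\bibitem{BF97} T.~H. Baker and P.~J. Forrester, The Calogero--Sutherland model and generalized classical polynomials, \emph{Comm. Math. Phys.} 188 (1997), 175--216.
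\bibitem{BG87} D.~M. Bressoud and I.~P. Goulden, The generalized plasma in one dimension: evaluation of a partition function, \emph{Comm. Math. Phys.} 110 (1987), 287--291.
\bibitem{DHR17} M. Dal Borgo, E. Hovhannisyan and A. Rouault, Asymptotic results in solvable two-charge models, arXiv:1707.00586.
\bibitem{DDT07} P. Dorey, C. Dunning and R. Tateo, The ODE/IM correspondence, \emph{J. Phys. A} 40 (2007), R205--R283.
\bibitem{Dy62} F.~J. Dyson, Statistical theory of the energy levels of complex systems. I, \emph{J. Math. Phys.} 3 (1962), 140--156.
\bibitem{FLS95} P. Fendley, F. Lesage and H. Saleur, Solving 1d plasmas and 2d boundary problems using Jack polynomials and functional relations, \emph{J. Stat. Phys.} 79 (1995), 799--819.
\bibitem{FS98} P. Fendley and H. Saleur, Self-duality in quantum impurity problems, \emph{Phys. Rev. Lett.} 81 (1998), 2518--2521.
\bibitem{Fo84a} P.~J. Forrester, An exactly solvable two component classical Coulomb system, \emph{J. Austral. Math. Soc. Ser. B} 26 (1984), 119--128.
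\bibitem{Fo84b} P.~J. Forrester, Interpretation of an exactly solvable two-component plasma, \emph{J. Stat. Phys.} 35 (1984), 77--87.
\bibitem{Fo10} P.~J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{FL19} P.~J. Forrester and S.-H. Li, Classical skew orthogonal polynomials in a two-component log-gas with charges $+1$ and $+2$, arXiv:1910.08882.
\bibitem{JJK08} N. Jokela, M. J\"arvinen and E. Keski-Vakkuri, The partition function of a multi-component Coulomb gas on a circle, \emph{J. Phys. A} 41 (2008), 145003; arXiv:0712.4371.
\bibitem{Ma95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Op95} E.~M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, \emph{Acta Math.} 175 (1995), 75--121.
\bibitem{Ra05} E.~M. Rains, $BC_n$-symmetric polynomials, \emph{Transform. Groups} 10 (2005), 63--132.
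\bibitem{RV07} E.~M. Rains and M. Vazirani, Vanishing integrals of Macdonald and Koornwinder polynomials, \emph{Transform. Groups} 12 (2007), 725--759; arXiv:math/0606204.
\bibitem{RSX13} B. Rider, C.~D. Sinclair and Y. Xu, A solvable mixed charge ensemble on the line: global results, \emph{Probab. Theory Related Fields} 155 (2013), 127--164.
\bibitem{Se96} D. Sen, A multispecies Calogero--Sutherland model, \emph{Nucl. Phys. B} 479 (1996), 554--574.
\bibitem{SS14} C. Shum and C.~D. Sinclair, A solvable two-charge ensemble on the circle, arXiv:1404.5290.
\bibitem{Si12} C.~D. Sinclair, The partition function of multicomponent log-gases, \emph{J. Phys. A} 45 (2012), 165002; arXiv:1201.0223.
\end{thebibliography}

\end{document}
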